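\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{A static triple-well compass of dipolar bosons at the ultimate quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar bosons in a triple-well ring sense the direction of the polarizing field through their pair interactions. The compass proposed by Ymai and Tonel uses this effect to obtain an angular error of order $N^{-3/2}$ with $N$ atoms. We prove that the same circuit asymptotically reaches $2/(|\gamma|N^2T)$, where $\gamma$ is the angular coupling and $T$ the interrogation time. This is the smallest error allowed for any input state, control and measurement, including the constant. All atoms start in one well, and the Hamiltonian stays constant until a final parity readout. An inter-site blockade splits the state into two branches, and critical self-trapping holds each branch at the populations most sensitive to the field. The proof applies to the full three-mode Hamiltonian, for large $N$ and for $T\gg\sqrt N/|\gamma|$.
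\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a few potential wells are simple enough to be analyzed in detail and rich enough to serve as quantum devices. When the atoms carry a magnetic moment, they are described by the extended Bose-Hubbard model, whose inter-site couplings depend on the orientation of the dipoles \cite{Lahaye09,Baier16}. These couplings have been used to design interferometers and sources of macroscopic superpositions \cite{Lahaye10,Grun22}. Ymai and Tonel \cite{YT} turned their angular dependence into a magnetic compass. Within an effective Hamiltonian for a triple-well ring, their three-stage protocol has the error $\Delta\theta=1/(M\sqrt{N-M})$, where $M$ of the $N$ atoms occupy the gate well. This is at best of order $N^{-3/2}$. A recent four-well rotation sensor has the same exponent \cite{Ymai26}.

The exponent $3/2$ is the one expected when an unentangled probe evolves under a two-body signal alone \cite{Boixo08,Napolitano11,Imai24}. The ultimate bound for such a signal is of order $N^{-2}$ \cite{Boixo07}. The usual way to approach it is to prepare an entangled state in a separate stage, for instance by interfering twin Fock states \cite{Holland93} or by twisting \cite{Molmer99}, and then to expose it to the signal. Puig \emph{et al.} \cite{Puig24} asked whether the bound can instead be approached from a product state with a physically relevant, time-independent Hamiltonian. They reached one quarter of the maximal quantum Fisher information, both with unrestricted static control of a general signal and with two-body control of a one-body signal. Dynamics near a separatrix is also known to generate useful entanglement, and to give Heisenberg scaling for one-body signals \cite{Micheli03,Shao26}.

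In this work, we show that the triple-well compass asymptotically attains the \emph{whole} of the ultimate bound, starting from a product state and with a time-independent Hamiltonian. No term is added to the model of Ref.~\cite{YT}; only its parameters are chosen differently. Two known effects are combined. One is asymmetric blockade, which Saffman and M{\o}lmer proposed for making cat states of Rydberg atoms with pulses \cite{Saffman09}. The other is the critical self-trapping orbit of the nonlinear dimer \cite{Kenkre86,Milburn97}. Our contribution is to show that together they drive a Fock state to the optimal probe state and keep it there, and to prove this with error bounds for the full Hamiltonian.

Section~\ref{s2} sets out the model and its precision limit. Section~\ref{s3} identifies the operating regime, and Sec.~\ref{s4} gives the response to a small rotation of the dipoles. Section~\ref{s5} describes the compass and its sensitivity, and Sec.~\ref{s6} discusses the scope of the result. The proofs are in the appendices.

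\section{Theoretical framework}\label{s2}

We take $N$ bosons in three spherical wells at the corners of an equilateral triangle. With $\hbar=1$ and $J>0$, the Hamiltonian is
\begin{align}
H={}&\frac{U_0}{2}\sum_{i}N_i(N_i-1)+\sum_{i<j}U_{ij}N_iN_j\nonumber\\
&+\nu(N_1-N_2+N_3)-J\sum_{i<j}(a_i^\dagger a_j+a_j^\dagger a_i).\label{H}
\end{align}
The scattering length sets $U_0$. As in Ref.~\cite{YT}, the dipoles point along $(\sin\phi\sin\theta,\sin\phi\cos\theta,\cos\phi)$, so that
\begin{align}
U_{13}&=\widetilde U\,[1-3\sin^2\!\phi\,\sin^2\theta],\nonumber\\
U_{12}&=\widetilde U\,[1-3\sin^2\!\phi\,\sin^2(\theta+\pi/3)],\label{Uij}\\
U_{23}&=\widetilde U\,[1-3\sin^2\!\phi\,\sin^2(\theta-\pi/3)].\nonumber
\end{align}
We keep the abbreviations $U=\frac{9}{16}\widetilde U\sin^2\phi>0$ and $\gamma=-8U/\sqrt3$. The unknown parameter is $\theta$.

The error per run of a locally unbiased estimate obeys $\Delta\theta\ge F^{-1/2}$, where $F$ is the quantum Fisher information \cite{BC94}. Applying the general bound of Refs.~\cite{Boixo07,Pang17} to Eq.~\eqref{H} gives (Appendix~\ref{aA})
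\begin{equation}
F\le\Phi^2,\qquad \Phi=\tfrac12|\gamma|N^2T.\label{limit}
\end{equation}
This holds for every $\theta$, every input state, and all $\theta$-independent controls and ancillas used during a time $T$. With $\gamma$ evaluated at $\phi=\pi/2$, it also covers protocols that reorient the circuit.

We work near $\theta_0=0$ or $\theta_0=\pi/2$, where $U_{12}=U_{23}$. We write $\sigma=+1$ in the first case, $\sigma=-1$ in the second, and $\vartheta=\theta-\theta_0$. Up to a constant,
\begin{equation}
H=H_0+\sigma\gamma N^2\vartheta\,\Gamma+R,\qquad
\Gamma=\frac{N_2(N_1-N_3)}{N^2},\label{split}
\end{equation}
where $\|R\|\le C|\gamma|N^2|\vartheta|^2$ for complex $|\vartheta|\le1$, and
\begin{align}
H_0={}&WN_1N_3+\Big(\frac{\Lambda J}{N}N_2+2\nu\Big)(N_1+N_3)\nonumber\\
&-J\sum_{i<j}(a_i^\dagger a_j+a_j^\dagger a_i).\label{H0}
\end{align}
The two interaction parameters, evaluated at $\theta_0$, are
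\begin{equation*}
\Lambda=\frac{N(U_{12}-U_0)}{J},\qquad W=U_{13}-U_0=4\sigma U+\frac{\Lambda J}{N}.
\end{equation*}
Throughout, $C$, $c$ and the constants in $O(\cdot)$ are positive absolute constants, which may change from line to line.

Let $\Pi$ be the operator that exchanges wells 1 and 3. It commutes with $H_0$ and anticommutes with $\Gamma$. For even $N$, the extreme eigenvalues $\pm1/4$ of $\Gamma$ belong to $|N/2,N/2,0\rangle$ and $|0,N/2,N/2\rangle$. To approach Eq.~\eqref{limit}, the atoms should spend almost all of the time in a superposition of states with nearly these populations.

\section{Blockade structure and critical regime}\label{s3}

The integrable regime of Ref.~\cite{YT} has $W=0$. We consider the opposite case, in which $W$ is the largest coupling. The regime is defined by the smallness of
\begin{equation}
\delta=N^{-1/3}+g+|\Lambda-4|+\frac{|\nu|}{J},\qquad g=\frac{J\sqrt N}{|W|},\label{delta}
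\end{equation}
and we assume that $\delta$ is below a sufficiently small absolute constant. For example, at $\phi=\theta_0=\pi/2$ this calls for a repulsive on-site interaction $U_0\approx\widetilde U/4$. The initial state is the product state
\begin{equation*}
\psi_0=|0,N,0\rangle,
\end{equation*}
and we write $\psi(t)=e^{-iH_0t}\psi_0$.

The first property of this regime is that wells 1 and 3 are almost never occupied together. At all times (Appendix~\ref{aB}),
\begin{equation}
\|N_1N_3\,\psi(t)\|\le11g.\label{block}
\end{equation}
The Fock states with $N_1N_3=0$ form two arms, $|k,N-k,0\rangle$ and $|0,N-k,k\rangle$, which meet at $\psi_0$. Each arm is a two-well system, and by symmetry the state enters both with equal amplitude.

The junction between the arms is not a small perturbation, because it changes the first hopping element of the symmetric sector by a factor $\sqrt2$. However, the state does not stay there. If $p(t)$ is the probability that $N_1N_3=0$ and $N_1+N_3\le2$, then (Appendix~\ref{aC})
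\begin{equation}
J\int_0^t p(t')\,dt'\le C\delta\,(1+Jt).\label{escape}
\end{equation}

Away from the junction each branch follows the classical dimer. The value $\Lambda=4$ is the self-trapping threshold, at which the fraction of atoms that have left well 2 is \cite{Kenkre86}
\begin{equation*}
x(t)=\tfrac12\,[1-\operatorname{sech}(2Jt)].
\end{equation*}
This orbit approaches equal populations and does not return. With $Y=(N_1-N_3)/N$, we prove in Appendix~\ref{aD} that
\begin{equation}
\big\|\,[\,|Y|-x(t)]\,\psi(t)\big\|\le C\sqrt\delta\;e^{2Jt}.\label{orbit}
\end{equation}
The unstable fixed point $x=1/2$ is exactly where $|\Gamma|$ is largest. Along the orbit, $|\Gamma|$ is close to
\begin{equation*}
q(t)=x(1-x)=\tfrac14\tanh^2(2Jt).
\end{equation*}

\section{Response to the dipole polarization orientation}\label{s4}

A small rotation $\vartheta$ shifts the energies of the two branches in opposite directions. To describe this, fix a time $T$ with $JT\ge1$ and define
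\begin{equation}
\varepsilon=\delta\,e^{4JT},\qquad \eta=1-\frac{\tanh(2JT)}{2JT}.\label{eta}
\end{equation}
Here $\eta$ is the average of $4q(t)$ over $[0,T]$, and $\eta>1/2$. We assume that $\varepsilon$ is below a sufficiently small absolute constant.

Appendix~\ref{aE} shows that the signal then acts as it would on a two-level system. There is a unit vector $\chi$, independent of $\vartheta$ and with $\Pi\chi=-\chi$, such that for $|\vartheta|\le2\pi/\Phi$
\begin{align}
e^{iH_0T}e^{-iHT}\psi_0={}&\cos\frac{\eta\Phi\vartheta}{2}\,\psi_0-i\sin\frac{\eta\Phi\vartheta}{2}\,\chi\nonumber\\
&+O(\varepsilon^{1/8}).\label{state}
\end{align}
The remainder is measured in norm, and its derivative with respect to $\vartheta$ is $O(\Phi\varepsilon^{1/8})$. In this formula $H$ is the full Hamiltonian \eqref{H}, including its nonlinear dependence on $\theta$.

The factor $e^{iH_0T}$ is independent of $\vartheta$ and commutes with $\Pi$, and $\psi_0$ is even. Inserting Eq.~\eqref{state} into $F=4(\|\partial_\vartheta\psi\|^2-|\langle\psi,\partial_\vartheta\psi\rangle|^2)$ and into $\langle\Pi\rangle$ therefore gives
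\begin{align}
F&=\Phi^2\,[\eta^2+O(\varepsilon^{1/8})],\label{F}\\
\langle\Pi\rangle&=\cos(\eta\Phi\vartheta)+O(\varepsilon^{1/8}),\label{fringe}\\
\partial_\vartheta\langle\Pi\rangle&=-\Phi\,[\eta\sin(\eta\Phi\vartheta)+O(\varepsilon^{1/8})].\label{slope}
\end{align}
The parity thus shows fringes of nearly full contrast, with a period of order $1/(|\gamma|N^2T)$.

\section{Design of an optimal quantum magnetic compass}\label{s5}

The protocol has two steps.

(\emph{Evolution.}) Load all atoms into well 2 and wait for a time $T$. No parameter is changed, and the unknown field direction acts throughout.

(\emph{Readout.}) Measure $\Pi$, in analogy with the parity readout of Ref.~\cite{Bollinger96}. Appendix~\ref{aF} gives an exact way to do this: a phase imprint and a tunneling interval shorter than $1/J$, after which one counts the atoms in well 1 and records $(-1)^{N_1}$.

The measurement has two outcomes, so its Fisher information is $(\Delta\theta)^{-2}$ with $\Delta\theta=\sqrt{1-\langle\Pi\rangle^2}/|\partial_\vartheta\langle\Pi\rangle|$. On the slopes of the fringe, where $|\sin(\eta\Phi\vartheta)|\ge1/2$, Eqs.~\eqref{fringe} and \eqref{slope} give
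\begin{equation}
\Delta\theta=\frac{2\,[1+O(\varepsilon^{1/8})]}{|\gamma|N^2\,[\,T-\tanh(2JT)/(2J)\,]}.\label{error}
\end{equation}
Compared with the limit \eqref{limit}, the only loss at leading order is a dead time of at most $1/(2J)$.

It remains to choose $J$. Given $N$, $U$ and $T$, set
\begin{equation}
L=\min\Big\{N^{1/3},\frac{UT}{\sqrt N}\Big\},\qquad J=\frac{\ln L}{8T},\label{choice}
\end{equation}
together with $U_0=U_{12}-4J/N$ and $\nu=0$. For large $L$ we have $JT\ge1$ and $|W|\ge3U$. Hence $\delta\le(1+\ln L)/L$ and $\varepsilon\le(1+\ln L)/\sqrt L$. Equation~\eqref{error} then yields our main result,
\begin{equation}
\boxed{\;\Delta\theta=\frac{2}{|\gamma|N^2T}\Big[1+\frac{4}{\ln L}+O\Big(\frac1{\ln^2L}\Big)\Big].\;}\label{main}
\end{equation}
\emph{Whenever $N\to\infty$ and $UT/\sqrt N\to\infty$, the static compass attains the ultimate limit \eqref{limit}, including its constant.} Adding the readout interval to $T$ changes only the coefficient of $1/\ln L$.

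For comparison, let the phase-shifting stage of Ref.~\cite{YT} last for the same time $T$, and ignore the duration of its other two stages. Its error formula becomes $1/(2|\gamma|TM\sqrt{N-M})$. The minimum, at $M=2N/3$, is $3\sqrt3/(4|\gamma|TN^{3/2})$. Equation~\eqref{main} is asymptotically smaller by the factor $(3\sqrt3/8)\sqrt N$.

The logarithm in Eq.~\eqref{main} reflects the limited time for which a wave packet stays near an unstable point. One switch removes it. Suppose that tunneling is turned off at the time $t_1$ defined by $e^{4Jt_1}=\delta^{-1/9}$. Then, for every $T\ge t_1$ (Appendix~\ref{aE}),
\begin{equation}
\Delta\theta=\frac{2}{|\gamma|N^2T}\Big[1+O\Big(\delta^{1/9}+\frac1{JT}\Big)\Big].\label{switch}
\end{equation}

\section{Discussions and overview}\label{s6}

We have shown that a triple well of dipolar bosons can prepare its own optimal probe state while it senses. This improves the error of the compass from order $N^{-3/2}$ to $N^{-2}$, with a constant that no protocol for this circuit can lower. It also gives a physical two-body Hamiltonian for which the question of Ref.~\cite{Puig24} has a positive answer, with the fraction $1/4$ replaced by $1$. The general construction of that work starts from the lowest eigenstate of the signal, whereas $\psi_0$ lies in the middle of the spectrum of $\Gamma$. Our result therefore does not decide whether $1/4$ is optimal for their input.

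The result is asymptotic. We have not tracked the constants or optimized the exponents of the remainders, and we make no quantitative claim for a particular small $N$. The interrogation time must be long compared with $\sqrt N/|W|$. For the dysprosium parameters of Ref.~\cite{YT}, $N=20$ and $\widetilde U/h=5.38$~Hz, this scale is about $0.06$~s at $\phi=\pi/2$. As in Ref.~\cite{YT}, the estimation is local, so the angle must already be known to within half a fringe.

Mistuning of $\Lambda$ and $\nu$ is included in $\delta$, and the condition on $\Lambda$ amounts to setting $U_0$ to better than $J/N$. Noise and asymmetry are not included. An offset between wells 1 and 3 would shift the fringe, and one atom lost from either of them would reveal the branch. The expected number of lost atoms must therefore be small. Natural next steps are to find the best static design in the presence of loss, and to determine whether the requirement $UT\gg\sqrt N$ can be removed.

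\appendix

\section{Hamiltonian and precision bound}\label{aA}

Since $\sum_iN_i(N_i-1)/2=N(N-1)/2-\sum_{i<j}N_iN_j$, the interaction in Eq.~\eqref{H} equals $\sum_{i<j}(U_{ij}-U_0)N_iN_j$ up to a constant. The derivatives $c_{ij}=\partial_\theta U_{ij}$ are
\begin{equation*}
-3\widetilde U\sin^2\!\phi\,\sin(2\theta+\alpha),\qquad \alpha=0,\ \tfrac{2\pi}3,\ -\tfrac{2\pi}3,
\end{equation*}
for the pairs $13$, $12$ and $23$, respectively. At $\theta_0$ we have $U_{13}-U_{12}=4\sigma U$, $c_{13}=0$ and $c_{12}=-c_{23}=\sigma\gamma$. This gives Eqs.~\eqref{split} and \eqref{H0}.

For any $\theta$, the three $c_{ij}$ sum to zero, and any two differ by at most $3\sqrt3\,\widetilde U\sin^2\phi=2|\gamma|$. Consider $\sum_{i<j}c_{ij}x_ix_j$ on the triangle $x_i\ge0$, $\sum_ix_i=1$. Its second derivatives along the three edge directions are $-2c_{ij}$. They sum to zero, so the function is harmonic and takes its extreme values on the edges. These values are $c_{\max}/4$ and $c_{\min}/4$. The spectrum of $\partial_\theta H$ therefore has width at most $|\gamma|N^2/2$.

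After purification, any protocol is a unitary evolution $\mathcal U(t)$ of a pure state. Then $F$ is four times the variance of $\int_0^T\mathcal U^\dagger(\partial_\theta H)\,\mathcal U\,dt$ \cite{Boixo07,Pang17}. The spectral width of this operator is at most $\Phi$, and a variance is at most a quarter of the squared width. This proves Eq.~\eqref{limit}.

\section{Blockade and reduced equation}\label{aB}

In Appendices~\ref{aB}--\ref{aE} we set $J=1$. Let $\mathcal N=N_1N_3$, $n=N_1+N_3$ and $H_0=W\mathcal N+K$. Let $P$ project onto $\mathcal N=0$, and let $\bar P=1-P$. We may assume that $|\Lambda|+2|\nu|\le6$ and $g\le1/42$.

For each of the six hopping operators and any vector $\xi$,
\begin{equation*}
\|a_i^\dagger a_j\xi\|^2=\langle\xi,(N_i+1)N_j\xi\rangle\le N\langle\xi,(n+1)\xi\rangle.
\end{equation*}
The diagonal part of $K$ has modulus at most $6n$. Hence $\|K\xi\|\le12\sqrt N\,\|(n+1)^{1/2}\xi\|$. On the range of $\bar P$ we have $n+1\le\mathcal N+2\le3\mathcal N^2$, so
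\begin{equation*}
\|K\bar P\xi\|\le21\sqrt N\,\|\mathcal N\xi\|.
\end{equation*}
Only a hop into an empty well 1 or 3 can leave the range of $P$. There are four such hopping operators, each with amplitude at most $\sqrt N$ on these states, so $\|\bar PKP\|\le4\sqrt N$.

Next, $\|H_0\psi(t)\|=\|H_0\psi_0\|=\sqrt{2N}$. The identity $W\mathcal N\psi=\bar PH_0\psi-\bar PKP\psi-\bar PK\bar P\psi$ now gives
\begin{equation*}
\|\mathcal N\psi\|\le(\sqrt2+4)g+21g\,\|\mathcal N\psi\|.
\end{equation*}
This proves Eq.~\eqref{block}. In particular, $\|\bar P\psi\|\le11g$.

The state $\psi(t)$ is even under $\Pi$. We can thus write $P\psi=\sum_{k=0}^Nu_k|k\rangle$, where $|0\rangle=\psi_0$ and
\begin{equation*}
|k\rangle=\frac{|k,N-k,0\rangle+|0,N-k,k\rangle}{\sqrt2},\qquad k\ge1.
\end{equation*}
We also use $k$ for the operator with $k|k\rangle=k|k\rangle$, that is, multiplication by the label. Projecting the Schr\"odinger equation gives the exact relation
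\begin{equation}
i\dot u=hu+f,\qquad h=-(X+X^\dagger)+v(k).\label{chain}
\end{equation}
Here $X=\sum_k\beta_k|k+1\rangle\langle k|$, and
\begin{gather*}
\beta_k^2=b_k^2\,(N-k),\qquad b_0^2=2,\qquad b_k^2=k+1\ \ (k\ge1),\\
v(k)=\Lambda k(N-k)/N+2\nu k-\delta_{k,1}.
\end{gather*}
The Kronecker term comes from the hop between wells 1 and 3 when $n=1$.

The forcing is $f_k=\langle k|H_0\bar P\psi\rangle$. Put $\zeta_j=\langle j,N-j-1,1|\psi\rangle$ for $1\le j\le N-1$, and $\zeta_j=0$ otherwise. Then
\begin{equation*}
f_k=-\sqrt2\,\big(\sqrt{N-k}\,\zeta_k+\sqrt k\,\zeta_{k-1}\big).
\end{equation*}
Since $\sum_jj^2|\zeta_j|^2\le\|\mathcal N\psi\|^2$, we obtain
\begin{equation}
\|(k+1)f\|\le Cg\sqrt N.\label{force}
\end{equation}

\section{Escape from the junction}\label{aC}

We use a positive commutator, a standard tool of scattering theory \cite{Mourre81}. Choose the weights
\begin{equation*}
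\omega_0=3/5,\qquad\omega_k=(k+1)^{-1/3}\quad(k\ge1),
\end{equation*}
and define
\begin{equation*}
A=i\sum_k\beta_k\omega_k\big(|k+1\rangle\langle k|-|k\rangle\langle k+1|\big).
\end{equation*}
Then $\|A\|\le CN^{2/3}$ and $\|(k+1)^{-1}A\|\le C\sqrt N$. Since $|v(k+1)-v(k)|\le7$, we also have $\|[v,A]\|\le CN^{2/3}$.

The real symmetric matrix $i[-(X+X^\dagger),A]$ has the diagonal entries $2(\beta_k^2\omega_k-\beta_{k-1}^2\omega_{k-1})$. Its only other entries are $\beta_k\beta_{k+1}(\omega_k-\omega_{k+1})$, at $(k,k+2)$ and $(k+2,k)$. Terms with a negative index are zero.

A Hermitian matrix is bounded below by its diagonal minus the diagonal matrix of absolute off-diagonal row sums. We insert $\beta_k^2=Nb_k^2-kb_k^2$ and use
\begin{equation*}
kb_k^2\omega_k-(k-1)b_{k-1}^2\omega_{k-1}\le2k\omega_k\le2N^{2/3}.
\end{equation*}
The commutator is then at least $N\operatorname{diag}(d_k)-4N^{2/3}$, where
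\begin{align*}
d_k={}&2(b_k^2\omega_k-b_{k-1}^2\omega_{k-1})-b_kb_{k+1}|\omega_k-\omega_{k+1}|\\
&-b_{k-2}b_{k-1}|\omega_{k-2}-\omega_{k-1}|.
\end{align*}
The first three values are
\begin{align*}
d_0&=4\omega_0-2(\omega_1-\omega_0)>2,\\
d_1&=4(\omega_1-\omega_0)-\sqrt6\,(\omega_1-\omega_2)>1/2,\\
d_2&=6\omega_2-4\omega_1-\sqrt{12}\,(\omega_2-\omega_3)-2(\omega_1-\omega_0)>1/3.
\end{align*}
For $k\ge3$, the first term of $d_k$ is $2[(k+1)^{2/3}-k^{2/3}]\ge\frac43\omega_k$. For the other two terms we use
\begin{equation*}
\sqrt{ab}\,(a^{-1/3}-b^{-1/3})\le\tfrac13(b-a)(ab)^{-1/6},\quad0<a<b,
\end{equation*}
which is the inequality $\sinh(y/3)\le\frac13\sinh y$ with $e^{2y}=b/a$. Their moduli are at most $\omega_k/3$ and $(k-1)^{-1/3}/3\le2^{1/3}\omega_k/3$. Hence $d_k>0$ for $k\ge3$.

We have $p=|u_0|^2+|u_1|^2+|u_2|^2$. By Eq.~\eqref{force}, $|\langle f,Au\rangle|\le CgN$. Equation~\eqref{chain} therefore gives
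\begin{equation*}
\frac{d}{dt}\langle u,Au\rangle\ge\frac N3\,p-CN^{2/3}-CgN.
\end{equation*}
Integrating, and using $\|A\|\le CN^{2/3}$, proves Eq.~\eqref{escape}.

\section{Motion along the critical orbit}\label{aD}

We adapt the counting method of mean-field theory \cite{Pickl11}. Let $\mathbf S$ be the spin $N/2$ on the span of the $|k\rangle$, with $S_z=N/2-k$ and $S_-|k\rangle=\sqrt{(k+1)(N-k)}\,|k+1\rangle$. Set $\mathbf m=2\mathbf S/N$, so that $\mathbf m^2=1+2/N$. Then $h=h_*+B_1+B_2$, with
\begin{align*}
h_*&=N(1-m_x-m_z^2),\\
B_1&=-(\sqrt2-1)\sqrt N\,(|0\rangle\langle1|+|1\rangle\langle0|)-|1\rangle\langle1|,\\
B_2&=(\Lambda-4)k(N-k)/N+2\nu k.
\end{align*}
Writing $\circ$ for the symmetrized product, we have
\begin{equation*}
i[h_*,\mathbf m]=-2\,\mathbf e_x\times\mathbf m-4\,m_z\circ(\mathbf e_z\times\mathbf m).
\end{equation*}
The classical version of this equation, started at $\mathbf e_z$, is solved by the unit vector
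\begin{equation*}
\mathbf s(t)=(\tanh^22t,\ \operatorname{sech}2t\,\tanh2t,\ \operatorname{sech}2t).
\end{equation*}

Put $\bm\Delta=\mathbf m-\mathbf s$ and $\mathbf l=\mathbf e_z\times\mathbf s$. The vector $\mathbf l$ is orthogonal to $\mathbf s$ and $\mathbf e_z$, and $|\mathbf l|\le1$. The two equations of motion give
\begin{equation}
\dot{\mathbf s}\cdot\mathbf m+\mathbf s\cdot i[h_*,\mathbf m]=4\,\Delta_z\circ(\mathbf l\cdot\bm\Delta).\label{quad}
\end{equation}
By the Cauchy--Schwarz inequality, the expectation of the right side in $u$ has modulus at most $2\langle u,\bm\Delta^2u\rangle$.

The norm of $u$ is not conserved, so we work with
\begin{equation*}
D=2+\frac2N-2\,\mathbf s\cdot\big[\mathbf e_z+\langle u,(\mathbf m-\mathbf e_z)u\rangle\big].
\end{equation*}
It satisfies $D(0)=2/N$ and
\begin{equation*}
D-\langle u,\bm\Delta^2u\rangle=(1-\|u\|^2)\Big(2+\frac2N-2s_z\Big)\ge0.
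\end{equation*}
Besides Eq.~\eqref{quad}, four terms contribute to $\dot D$.

(i) The term $\dot s_z(1-\|u\|^2)$ is $O(g^2)$.

(ii) The commutators $[B_1,m_a]$ are supported on $k\le2$. There the entries of $\mathbf m-\mathbf e_z$ are $O(N^{-1/2})$, so these commutators have norm $O(1)$. They contribute $O(p)$.

(iii) The commutators $[B_2,m_a]$ have norm $O(|\Lambda-4|+|\nu|)$.

(iv) Each component of $(k+1)^{-1}(\mathbf m-\mathbf e_z)$ has norm $O(N^{-1/2})$. By Eq.~\eqref{force}, the forcing contributes $O(g)$.

Altogether, $\dot D\le4D+C(p+\delta)$. Integration by parts and Eq.~\eqref{escape} give $\int_0^\infty e^{-4t}p\,dt\le C\delta$. Therefore $D(t)\le C\delta e^{4t}$.

On the range of $P$ we have $|Y|-x=k/N-x=-\Delta_z/2$. Together with $\|\bar P\psi\|\le11g$, this proves Eq.~\eqref{orbit}. On the same range $|\Gamma|=|Y|(1-|Y|)$. The function $y(1-y)$ has Lipschitz constant $1$ on $[0,1]$, so also
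\begin{equation}
\big\|\,[\,|\Gamma|-q(t)]\,\psi(t)\big\|\le C\sqrt\delta\,e^{2t}.\label{absG}
\end{equation}

\section{Two-branch dynamics}\label{aE}

We first show that the branches do not exchange amplitude. For an operator $\mathcal O$, write $\mathcal O(t)=e^{iH_0t}\mathcal Oe^{-iH_0t}$. Set $t_0=\varepsilon^{1/8}<1$ and $w=x(t_0)/2$, and define
\begin{equation*}
Z=\max\{-1,\min\{1,Y/w\}\}.
\end{equation*}
Let $E$ project onto $|Y|\le3w/2$. Since $x(t)\ge c\min\{t^2,1\}$, we have $w\ge ct_0^2\ge cN^{-1/12}$. In particular $2/N\le w/2$ for small $\delta$.

Let $t_0\le t\le T$. On the range of $E$ we have $x(t)-|Y|\ge x(t)/4$. Equation~\eqref{orbit} and $\sqrt\delta\,e^{2T}=t_0^4$ then give
\begin{equation}
\|E\psi(t)\|\le\frac{C\sqrt\delta\,e^{2t}}{x(t)}\le Ct_0^2.\label{E}
\end{equation}
A hop changes $Y$ by at most $2/N$ and has amplitude at most $N$. Thus $\|[H_0,Z]\|\le12/w$ and $[H_0,Z]=[H_0,Z]E$. It follows that
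\begin{align*}
\|Z(t)\psi_0-Z(t_0)\psi_0\|&\le\frac{C\sqrt\delta}{w}\int_{t_0}^T\frac{e^{2t'}dt'}{x(t')}\\
&\le\frac{C\sqrt\delta}{t_0^2}\Big(\frac1{t_0}+e^{2T}\Big)\le Ct_0.
\end{align*}
The vector $Z(t_0)\psi_0$ is odd under $\Pi$, and its norm is $1-O(t_0^2)$ by Eq.~\eqref{E}. Let $\chi$ be its normalization. Then $\|Z(t)\psi_0-\chi\|\le Ct_0$.

On the range of $1-E$ we have $Z=\operatorname{sgn}Y$, so $\Gamma=Z|\Gamma|$ and $\Gamma Z=|\Gamma|$ there. By Eqs.~\eqref{absG} and \eqref{E}, both $(\Gamma-qZ)\psi(t)$ and $(\Gamma Z-q)\psi(t)$ have norm $O(t_0)$. Replacing $Z(t)\psi_0$ by $\chi$ gives, for $t_0\le t\le T$,
\begin{equation}
\|\Gamma(t)\psi_0-q\chi\|+\|\Gamma(t)\chi-q\psi_0\|\le C\varepsilon^{1/8}.\label{two}
\end{equation}
For $t<t_0$ the left side is at most $1$. Since $T\ge1$, its integral over $[0,T]$ is at most $CT\varepsilon^{1/8}$.

We now switch on the signal. The vector $\varphi(t)=e^{iH_0t}e^{-iHt}\psi_0$ solves $i\dot\varphi=V(t)\varphi$, with $V=\sigma\gamma N^2\vartheta\,\Gamma+R$. We compare it with
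\begin{gather*}
\widetilde\varphi(t)=\cos[\vartheta a(t)]\,\psi_0-i\sin[\vartheta a(t)]\,\chi,\\
a(t)=\sigma\gamma N^2\int_0^tq(t')\,dt'.
\end{gather*}
Allow $\vartheta$ to be complex, with $|\vartheta|\le8/\Phi$. For small $\delta$ we have $U\ge|W|/5$, and hence $1/\Phi\le C\delta$. Both $\int_0^T\|V\|\,dt$ and $|\vartheta a(t)|$ are bounded by absolute constants. So the propagator of $V(t)$ is bounded by an absolute constant as well.

The residual $i\partial_t\widetilde\varphi-V(t)\widetilde\varphi$ consists of $-R(t)\widetilde\varphi$ and of the two vectors in Eq.~\eqref{two}, with coefficients $O(|\gamma\vartheta|N^2)$. Duhamel's formula therefore gives
\begin{equation*}
\|\varphi(T)-\widetilde\varphi(T)\|\le C|\vartheta|\Phi\,(\varepsilon^{1/8}+|\vartheta|)\le C\varepsilon^{1/8}.
\end{equation*}
Both vectors are analytic in $\vartheta$. Cauchy's estimate on circles of radius $1/\Phi$ bounds the derivative of their difference by $C\Phi\varepsilon^{1/8}$ for $|\vartheta|\le2\pi/\Phi$. Finally, $|a(T)|=\eta\Phi/2$, and the sign of $a$ can be absorbed into $\chi$. This proves Eq.~\eqref{state}.

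For Eq.~\eqref{switch}, apply the argument up to Eq.~\eqref{two} with $t_1$ in place of $T$. Then $\varepsilon=\delta^{8/9}$, and $t_1\ge1$ for small $\delta$. After $t_1$ the Hamiltonian is diagonal in the Fock basis, so $\Gamma(t)=\Gamma(t_1)$. Equation~\eqref{two} thus remains valid at all later times, with $q$ frozen at $q(t_1)$. The Duhamel step is unchanged. Now $\eta$ is the time average of four times this frozen function, so $\eta>1/2$ and
\begin{equation*}
1\ge\eta\ge\tanh^2(2t_1)-\frac1{2T}\ge1-4\delta^{1/9}-\frac1{2T}.
\end{equation*}
Equation~\eqref{switch} follows in the same way as Eq.~\eqref{error}.

\section{Parity readout}\label{aF}

In terms of the modes $a_\pm=(a_1\pm a_3)/\sqrt2$, we have $\Pi=(-1)^{a_-^\dagger a_-}$. It is therefore enough to transfer the mode $a_-$ to well 1. We treat the following changes of parameters as instantaneous.

First imprint the phase $e^{-i\pi N_1/2}$ with an offset pulse. Then set $\phi=0$ and $U_0=\widetilde U$, which makes the interaction energy a constant. With $\mu=-2\nu$, the remaining one-particle Hamiltonian has the energy $J$ on the mode $a_-$, and the block
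\begin{equation*}
\begin{pmatrix}-J&-\sqrt2J\\-\sqrt2J&\mu\end{pmatrix}
\end{equation*}
on the modes $a_+$ and $a_2$. The level splitting of the block is $\Omega=\sqrt{(\mu+J)^2+8J^2}$. After the time $2\pi/\Omega$ it acts as a phase, equal to $-e^{-i\pi(\mu-3J)/\Omega}$ relative to that of $a_-$.

For $\mu=(13+2\sqrt{22})J/3$ we have $\Omega=2(\mu-3J)$. The relative phase is then $i$, and $2\pi/\Omega<1/J$. The imprint and this interval act on one-particle states as
\begin{equation*}
|-\rangle\mapsto\frac{(-1-i)|+\rangle+(1-i)|-\rangle}{2}\mapsto\frac{1-i}{2}\,\big(|+\rangle+|-\rangle\big),
\end{equation*}
up to a global phase. The last vector is the orbital of well 1. Measuring $(-1)^{N_1}$ afterwards is thus exactly a measurement of $\Pi$, for every $N$.

\end{document}
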